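\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{koro}[satz]{Corollary}
\newtheorem{prop}[satz]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[Dirac equation under non-local boundary conditions]{Solving the Lorentzian Dirac equation under non-local boundary conditions by backward differences}
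\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ar and Gehring stated that the Cauchy problem for the Dirac operator on a spacetime with timelike boundary is well posed in the smooth category under every admissible non-local boundary condition.
Admissibility asks only for continuity in time, and we show by an example that the existence statement is false in this generality.
We give a short proof of well-posedness for all admissible conditions which depend smoothly on time.
These include the transmission conditions and the Atiyah-Patodi-Singer conditions.
\end{abstract}

\maketitle

\section*{Introduction}

On a globally hyperbolic spacetime without boundary, a solution of the Dirac equation is determined by its values on a Cauchy hypersurface.
If there is a timelike boundary, one must also prescribe what happens to a wave that reaches it.
For local boundary conditions this belongs to the theory of symmetric hyperbolic systems, see Rauch and Massey~\cite{RM} and, in the geometric setting, Gro\ss e and Murro~\cite{GM} and Ginoux and Murro~\cite{GiM}.

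The boundary conditions of Atiyah, Patodi, and Singer~\cite{APS} (APS) are not local.
Drago, Gro\ss e, and Murro~\cite{DGM} proposed to impose them on every level set of a temporal function.
B\"ar and Gehring~\cite{BG} pointed to a gap in the existence proof of \cite{DGM} and introduced a much larger class of slicewise conditions, which they call admissible.
Their main result, Theorem~4.1 in \cite{BG}, asserts existence, uniqueness, and continuous dependence of smooth solutions under each of these conditions.
Both papers regularize the equation by means of the functional calculus of the Dirac operators on the slices.

This note gives a simpler proof, but the statement has to be corrected first.
\emph{As it stands, the existence part of Theorem~4.1 in \cite{BG} is false.}
An admissible condition may be merely continuous in time, and its irregularity is then passed on to every wave that meets the boundary.
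We therefore prove existence under one additional hypothesis, namely that the boundary condition depends smoothly on time.
No finite order of differentiability would suffice.
We make no further assumption on the spacetime, on the data, or on the boundary conditions on the individual slices.
Uniqueness needs no additional hypothesis.

The idea is to leave the spatial operator alone and to replace the time derivative by a backward difference quotient, while time remains a continuous variable.
The new equation is solved by an explicit, locally finite sum.
Its solution is smooth and satisfies the boundary condition exactly.
A single estimate bounds the time derivatives, ellipticity converts them into spatial derivatives, and a subsequence converges in $C^\infty$.
We need no mollifiers, no domains of powers of the Dirac operator, and no continuity properties of the functional calculus.

The ingredients are classical.
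Backward differences go back to Rothe~\cite{Rothe}; see \cite{AL} for their use with a continuous time variable and \cite{Pultar} for hyperbolic equations.
Estimating time derivatives first is the usual route to regularity in mixed problems \cite{Ikawa,RM,Kato}.
Letting a boundary operator act on the parallel hypersurfaces of a collar is a familiar device for APS problems, compare \cite{LW}.
The geometric reduction and the arguments for uniqueness and continuous dependence are essentially those of \cite{DGM,BG}.
No result of these two papers is used.

Section~\ref{sec:families} contains two lemmas on families of elliptic boundary value problems.
In Section~\ref{sec:dirac} we describe the Lorentzian setting and the admissible boundary conditions.
Well-posedness, Theorem~\ref{main}, is proved in Section~\ref{sec:IBVP}.
The remaining sections are not needed for the proof.
Section~\ref{sec:counter} gives the counterexample.
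In Section~\ref{sec:examples} we show that our hypothesis is equivalent to smoothness of the resolvents, and we verify it for transmission and APS conditions.

\section{Families of elliptic boundary value problems}
\label{sec:families}

Throughout this section $\Sigma$ is a compact Riemannian manifold with boundary and $E\to\Sigma$ is a Hermitian vector bundle.
We write $H^m=H^m(\Sigma,E)$, with norm $\norm{\cdot}_m$, and $H^s_\partial=H^s(\partial\Sigma,E|_{\partial\Sigma})$.
For $m\in\N_0$ the trace map $R\colon H^{m+1}\to H^{m+1/2}_\partial$ is bounded and onto.
Smooth sections over $\R\times\Sigma$ are identified with curves that are smooth in every $H^m$.
A family of bounded operators is called \emph{smooth} if it is $C^\infty$ in $t$ with respect to the operator norm.

Let $\tD_t$, $t\in\R$, be formally selfadjoint elliptic first-order differential operators on $E$ whose coefficients depend smoothly on $t$.
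For a family $\tB=\{\tB_t\}_{t\in\R}$ of linear subspaces of $H^{1/2}_\partial$ we put
\[
V_t:=\{v\in H^1;~Rv\in\tB_t\}
\]
and denote by $\tD_{t,\tB_t}$ the operator $\tD_t$ with domain $V_t$.

\begin{defi}\label{def:smooth}
The family $\tB$ is \emph{regular} if, for each $t$,
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\tD_{t,\tB_t}$ is selfadjoint in $H^0$;
\item\label{R2} $v\in V_t$ and $\tD_tv\in H^m$ imply $v\in H^{m+1}$, for all $m\in\N_0$.
\end{enumerate}
It is \emph{smooth} if there are projections $Q_t$, forming a smooth family on $H^s_\partial$ for every $s\ge0$, such that $\tB_t=\{\varphi\in H^{1/2}_\partial;~Q_t\varphi=0\}$.
\end{defi}

The projections need not be orthogonal or pseudodifferential.
By \ref{R1}, the space $V_t$ is closed in $H^1$, and for real $h\neq0$ we have the resolvent
\[
S_{h,t}:=(1+ih\tD_{t,\tB_t})^{-1}\colon H^0\to V_t ,
\]
which is a contraction on $H^0$.

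\begin{lem}\label{lem:resolvent}
Let $\tB$ be regular and smooth.
Then $t\mapsto S_{h,t}$ is a smooth family of operators $H^m\to H^{m+1}$ for all $h\ne0$ and $m\in\N_0$.
\end{lem}

\begin{proof}
Consider the smooth family
\[
\Phi_t\colon H^{m+1}\to H^m\oplus H^{m+1/2}_\partial,\qquad \Phi_tv=(v+ih\tD_tv,\;Q_tRv).
\]
By \ref{R1}, $\Phi_t$ is injective.
For $F\in H^m$, repeated use of \ref{R2} shows $S_{h,t}F\in H^{m+1}$, and $\Phi_tS_{h,t}F=(F,0)$.
As $R$ is onto, it follows that $\Phi_t$ has the closed range $H^m\oplus Q_tH^{m+1/2}_\partial$.
Hence $\Phi_t^*\Phi_t$ is invertible, where $\Phi_t^*$ is the Hilbert space adjoint, and
$S_{h,t}F=(\Phi_t^*\Phi_t)^{-1}\Phi_t^*(F,0)$.
\end{proof}

\begin{lem}\label{lem:collar}
Let $\tB$ be smooth.
Then there are operators $X_t$, forming a smooth family both on $H^0$ and on $H^1$, such that $RX_t=Q_tR$ on $H^1$.
\end{lem}

\begin{proof}
Choose a collar $[0,1]\times\partial\Sigma$ and identify $E$ over it with the pullback of $E|_{\partial\Sigma}$.
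Let $\beta\in C^\infty_{\mathrm c}([0,1))$ with $\beta(0)=1$.
Put $(X_tv)(r,\cdot):=\beta(r)\,Q_t(v(r,\cdot))$ on the collar and $X_tv:=0$ elsewhere.
The claim follows because, over the collar, $H^0=L^2([0,1],H^0_\partial)$ and $H^1=H^1([0,1],H^0_\partial)\cap L^2([0,1],H^1_\partial)$.
\end{proof}

\section{The Dirac operator on spacetimes with timelike boundary}
\label{sec:dirac}

\subsection{Standard setup}
We work in the setting of \cite{BG}.
Thus $(M,g)$ is a spatially compact, globally hyperbolic spin manifold of dimension $n+1$ with timelike boundary, and $T\colon M\to\R$ is a Cauchy temporal function whose gradient is tangent to $\partial M$.
It splits the spacetime as
\[
(M,g)=(\R\times\Sigma,\,-N^2dt^2+g_t),
\]
see \cite{AFS}.
We write $\Sigma_t=\{t\}\times\Sigma$ and identify $\Sigma$ with $\Sigma_0$.
Let $D$ be the Dirac operator on the spinor bundle $SM$, let $\gamma$ be Clifford multiplication, and let $\nu$ be the timelike unit normal of the slices.
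The bundle $SM|_{\Sigma_t}$ carries its usual positive definite inner product and the induced Riemannian Dirac operator $D_t$.
The index ``$\cc$'' indicates compact support disjoint from the boundary.

\subsection{Hamiltonian form}
We recall a standard reduction, compare \cite{vdD,DGM,BG}.
The Dirac operators of the metric $\hat g=N^{-2}g=-dt^2+\hat g_t$ and of its slices are
\[
\hat D=N^{\frac{n+2}2}DN^{-\frac n2}
\quad\text{and}\quad
\hat D_t=N^{\frac{n+1}2}D_tN^{-\frac{n-1}2},
\]
see \cite{Hijazi}.
Let $\rho_t$ be the density of the volume measure of $\hat g_t$ with respect to that of $\hat g_0$.
The spinorial Gau\ss\ formula \cite[Section~3]{BGM} gives
\[
\hat D=\pm\gamma(\nu)\big(\hat\nabla_{\partial_t}+\tfrac12\partial_t\log\rho_t+i\hat D_t\big).
\]
The overall sign and the sign of $D_t$ are a matter of convention and play no role.
Put $E:=SM|_{\Sigma_0}$, let $\tau_t$ be $\hat\nabla$-parallel transport from $\Sigma_t$ to $\Sigma_0$ along the $t$-lines, and set
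\[
U(t):=\rho_t^{1/2}\tau_t,\qquad \tD_t:=U(t)\hat D_tU(t)^{-1}.
\]
Then $U(t)$ is unitary for the $L^2$-products of $\hat g_t$ and $\hat g_0$, so the operators $\tD_t$ are as in Section~\ref{sec:families}.
Conjugation by $U$ turns $\hat\nabla_{\partial_t}+\frac12\partial_t\log\rho_t$ into $\partial_t$.
With $u:=UN^{n/2}\psi$ and $F:=\pm\gamma(\nu)UN^{(n+2)/2}f$ we obtain
\begin{equation}\label{eq:hamilton}
D\psi=f\quad\Longleftrightarrow\quad(\partial_t+i\tD_t)u=F .
\end{equation}
Both substitutions are smooth bundle isomorphisms.
They preserve smoothness, supports, and the topologies on spaces of sections.

\subsection{Admissible boundary conditions}
For a family $B=\{B_t\}_{t\in\R}$ of linear subspaces $B_t\subseteq H^{1/2}(\partial\Sigma_t,SM|_{\partial\Sigma_t})$ we put $\tB_t:=U(t)N^{n/2}B_t$.
We call $B$ \emph{regular} or \emph{smooth} if $\tB$ has the respective property.

\begin{defi}[{\cite[Definition~3.13]{BG}}]\label{def:admissible}
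The family $B$ is \emph{admissible} if
\begin{enumerate}[label=(\arabic*)]
\item\label{adm1} each $N^{1/2}B_t$ is a selfadjoint boundary condition for $D_t$;
\item\label{adm2} each $\tB_t$ is a selfadjoint $\infty$-regular boundary condition for $\tD_t$;
\item\label{adm3} $t\mapsto\tD_{t,\tB_t}\exp\big(-\varepsilon(1+\tD_{t,\tB_t}^2)\big)$ is strongly continuous on $H^m$ for all $m\in\N$ and $\varepsilon>0$.
\end{enumerate}
\end{defi}

The terminology is that of B\"ar and Ballmann.
The only fact from their theory that enters the proof of Theorem~\ref{main} concerns a single slice:
a selfadjoint $\infty$-regular boundary condition satisfies \ref{R1} and \ref{R2}, by Subsection~7.2 and Theorem~7.17 in \cite{BB1}.
Thus \emph{every admissible boundary condition is regular}.

\section{The initial boundary value problem}
\label{sec:IBVP}

Given $f\in C^\infty_\cc(M,SM)$ and $\psi_0\in C^\infty_\cc(\Sigma_0,SM|_{\Sigma_0})$, we look for $\psi\in C^\infty(M,SM)$ with
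\begin{equation}\label{CP}
D\psi=f,\qquad \psi|_{\Sigma_0}=\psi_0,\qquad \psi|_{\partial\Sigma_t}\in B_t\ \text{ for all }t\in\R.
\end{equation}

\begin{satz}\label{main}
Assume the standard setup and let $B$ be admissible or, more generally, regular.
Then the Cauchy problem~\eqref{CP} has at most one solution.

If $B$ is smooth, then \eqref{CP} has a solution $\psi\in C^\infty(M,SM)$ for all data $(f,\psi_0)$, and $\psi$ depends continuously on $(f,\psi_0)$.
\end{satz}

By \eqref{eq:hamilton}, it suffices to treat the problem
\begin{equation}\label{CP2}
(\partial_t+i\tD_t)u=F,\qquad u(0)=u_0,\qquad u(t)\in V_t\ \text{ for all }t\in\R,
\end{equation}
where $F\in C^\infty_\cc(\R\times\Sigma,E)$ and $u_0\in C^\infty_\cc(\Sigma,E)$.

\subsection{Uniqueness}
If $u$ solves \eqref{CP2} with $F=0$, then $\frac{d}{dt}\norm{u}_0^2=-2\operatorname{Re}(i\tD_tu,u)=0$ by \ref{R1}.
Hence $u_0=0$ implies $u=0$.

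\subsection{Existence for sources vanishing in the past}

\begin{prop}\label{prop:core}
Let $\tB$ be regular and smooth, and let $F\in C^\infty(\R\times\Sigma,E)$ vanish for $t\le0$.
Then there is a section $u\in C^\infty(\R\times\Sigma,E)$, vanishing for $t\le 0$, such that $(\partial_t+i\tD_t)u=F$ and $u(t)\in V_t$ for all $t$.
\end{prop}

\begin{proof}
\emph{(1.) The difference equation.}
For $0<h\le1$ put
\[
(\delta_hv)(t):=\frac{v(t)-v(t-h)}h,\qquad L_h:=\delta_h+i\tD_t .
\]
The two conditions $L_hu_h=F$ and $u_h(t)\in V_t$ together say that
$u_h(t)=S_{h,t}\big(u_h(t-h)+hF(t)\big)$.
They are therefore satisfied by
\[
u_h(t):=h\sum_{j=0}^\infty S_{h,t}\,S_{h,t-h}\cdots S_{h,t-jh}\,F(t-jh).
\]
The $j$-th term vanishes for $t\le jh$.
So $u_h$ vanishes for $t\le0$, the sum is locally finite, and $u_h$ is smooth by Lemma~\ref{lem:resolvent}.

\smallskip
\emph{(2.) Weighted norms.}
Fix $b>0$ and let $\kappa\ge1$.
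For smooth curves $v$ in $H^m$ which vanish for $t\le0$ we set
\[
\abs{v}_{k,m}:=\sum_{j=0}^k\,\sup_{t\le b}\,e^{-\kappa t}\norm{\partial_t^jv(t)}_m .
\]
Different values of $\kappa$ give equivalent norms.
The symbol $\lesssim$ denotes an inequality up to a constant that may depend on $b$, $k$, and $m$, but not on $h$ or $\kappa$.
By the Leibniz rule, $\abs{Yv}_{k,m'}\lesssim\abs{v}_{k,m}$ for any fixed smooth family $Y_t\colon H^m\to H^{m'}$.
Since $\delta_hv(t)$ is the mean value of $\partial_tv$ over $[t-h,t]$, we have
\begin{equation}\label{eq:delta}
\abs{\delta_hv}_{k,m}\le\abs{v}_{k+1,m}.
\end{equation}
If $v$ is a smooth curve in $H^1$ with $v(t)\in V_t$ for all $t$, then $v(t)=S_{h,t}\big(v(t-h)+hL_hv(t)\big)$.
As $S_{h,t}$ is a contraction, $\abs{v}_{0,0}\le e^{-\kappa h}\abs{v}_{0,0}+h\abs{L_hv}_{0,0}$.
Using $e^{-\kappa h}\le(1+\kappa h)^{-1}$ we get
\begin{equation}\label{eq:energy}
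\abs{v}_{0,0}\le(h+\kappa^{-1})\,\abs{L_hv}_{0,0}.
\end{equation}

\smallskip
\emph{(3.) Spatial derivatives.}
The difference equation also gives $u_h=S_{1,t}(u_h+F-\delta_hu_h)$.
Lemma~\ref{lem:resolvent} and \eqref{eq:delta} yield
\begin{equation}\label{eq:space}
\abs{u_h}_{k,m+1}\lesssim\abs{u_h}_{k+1,m}+\abs{F}_{k,m}.
\end{equation}

\smallskip
\emph{(4.) Time derivatives.}
We show by induction on $k$ that $\abs{u_h}_{k,0}$ stays bounded as $h\to0$.
For $k=0$ this is \eqref{eq:energy}.
Let $k\ge1$.
The derivative $\partial_t^ku_h$ need not satisfy the boundary condition, so we correct it with the operators of Lemma~\ref{lem:collar}:
\[
w:=(1-X_t)\partial_t^ku_h+\partial_t^k(X_tu_h)=\partial_t^ku_h+z,
\qquad
z:=\sum_{j=1}^k\binom kj(\partial_t^jX_t)\,\partial_t^{k-j}u_h .
\]
Since $RX_tu_h=Q_tRu_h=0$ for all $t$, we have $Rw=(1-Q_t)R\,\partial_t^ku_h$.
Thus $w(t)\in V_t$.
The correction $z$ involves at most $k-1$ time derivatives of $u_h$, whence
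\[
\abs{z}_{0,0}\lesssim\abs{u_h}_{k-1,0},\qquad
\abs{z}_{1,0}\lesssim\abs{u_h}_{k,0},\qquad
\abs{z}_{0,1}\lesssim\abs{u_h}_{k-1,1}.
\]
Because $\partial_t$ commutes with $\delta_h$,
\[
L_hw=\partial_t^kF-i\sum_{j=1}^k\binom kj(\partial_t^j\tD_t)\,\partial_t^{k-j}u_h+\delta_hz+i\tD_tz .
\]
By \eqref{eq:delta} and \eqref{eq:space}, this implies
\[
\abs{L_hw}_{0,0}\lesssim\abs{F}_{k,0}+\abs{u_h}_{k-1,1}+\abs{u_h}_{k,0}\lesssim\abs{F}_{k,0}+\abs{u_h}_{k,0}.
\]
Now $\abs{u_h}_{k,0}\le\abs{w}_{0,0}+\abs{z}_{0,0}+\abs{u_h}_{k-1,0}$.
Applying \eqref{eq:energy} to $w$, we find a constant $C\ge1$, independent of $h$ and $\kappa$, such that
\[
\abs{u_h}_{k,0}\le C(h+\kappa^{-1})\big(\abs{F}_{k,0}+\abs{u_h}_{k,0}\big)+C\abs{u_h}_{k-1,0}.
\]
For $\kappa=4C$ and $h\le1/(4C)$ we conclude $\abs{u_h}_{k,0}\le\abs{F}_{k,0}+2C\abs{u_h}_{k-1,0}$.
This completes the induction.

\smallskip
\emph{(5.) The limit.}
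By \eqref{eq:space} and induction on $m$, every $\abs{u_h}_{k,m}$ stays bounded as $h\to0$.
Since $b$ was arbitrary, the sequence $(u_{1/l})_{l\in\N}$ is bounded in $C^\infty(\R\times\Sigma,E)$.
By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^\infty$ to some $u$.
The bound on $\partial_t^2u_h$ shows that $\delta_hu_h-\partial_tu_h\to0$ locally uniformly, so $(\partial_t+i\tD_t)u=F$.
The conditions $u(t)\in V_t$ and $u|_{t\le0}=0$ are closed and pass to the limit.
\end{proof}

\subsection{Well-posedness}
Let $\tB$ be regular and smooth, and let $F$ and $u_0$ be as in \eqref{CP2}.
Choose a compact set $K$ in the interior of $\Sigma$ which contains the supports of $u_0$ and of all $F(t)$.
The Taylor coefficients of the formal solution at $t=0$,
\[
a_0:=u_0,\qquad a_{k+1}:=\partial_t^kF(0)-i\sum_{j=0}^k\binom kj(\partial_t^j\tD_t)|_{t=0}\,a_{k-j},
\]
are supported in $K$.
Borel's lemma provides a smooth section $a$, supported in $\R\times K$, with $\partial_t^ka(0)=a_k$ for all $k$.
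Then $F-(\partial_t+i\tD_t)a$ vanishes to infinite order at $t=0$.
Hence it equals $F_++F_-$, where $F_\pm$ is smooth and vanishes for $\pm t\le0$.
Proposition~\ref{prop:core} yields a solution $u_+$ for $F_+$.
Applied to the families $-\tD_{-t}$ and $\tB_{-t}$, it also yields a solution $u_-$ for $F_-$ which vanishes for $t\ge0$.
The sum $u=a+u_++u_-$ solves \eqref{CP2}.

Finally, the data with support in fixed compact sets form a Fr\'echet space.
On it, the linear map $(F,u_0)\mapsto u\in C^\infty(\R\times\Sigma,E)$ has closed graph, by uniqueness and because each $V_t$ is closed in $H^1$.
It is therefore continuous.
As the spaces $C^\infty_\cc$ carry the inductive limit topology, Theorem~\ref{main} is proved.
\qed

\begin{bem}
The last paragraph does not use smoothness of $B$.
For an admissible condition, the only assertion of \cite[Theorem~4.1]{BG} that can fail is existence.
\end{bem}

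\section{An admissible boundary condition without smooth solutions}
\label{sec:counter}

Let $M=\R\times[0,1]$ with $g=-dt^2+dx^2$ and $T=t$.
In a suitable parallel trivialization $SM=M\times\C^2$ we have $N=1$, $U(t)=\mathrm{id}$, and
$\tD_t=D_t=\diag(-i\partial_x,i\partial_x)$.
For a continuous function $\theta\colon\R\to\R$ we twist the transmission condition by a phase:
\[
B_t:=\big\{(\varphi(0),\varphi(1))\in\C^2\oplus\C^2;~\varphi(0)=e^{i\theta(t)}\varphi(1)\big\}.
\]

\begin{prop}\label{prop:counter}
The family $B$ is admissible for every continuous $\theta$.
If \eqref{CP} is solvable for all data, then $\theta$ is smooth on $(0,1)$.
In particular, Theorem~4.1 in \cite{BG} fails for $\theta(t)=\abs{t-\frac12}$.
\end{prop}

\begin{proof}
The boundary term in Green's formula for $D_t$ is the nondegenerate form $-i\big[\varphi_1\bar\xi_1-\varphi_2\bar\xi_2\big]_0^1$ on $\C^2\oplus\C^2$.
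It vanishes on the two-dimensional subspace $B_t$, so $B_t$ is selfadjoint.
All Sobolev spaces on the boundary equal $\C^2\oplus\C^2$, so $B_t$ is $\infty$-regular.
This shows \ref{adm1} and \ref{adm2} in Definition~\ref{def:admissible}.

Put $\lambda_k=2\pi k-\theta(t)$ for $k\in\mathbb{Z}$.
The sections $(e^{i\lambda_kx},0)$ and $(0,e^{i\lambda_kx})$ form an orthonormal eigenbasis of $\tD_{t,\tB_t}$, with eigenvalues $\lambda_k$ and $-\lambda_k$, respectively.
Hence the operator in \ref{adm3} has the integral kernel
\[
\diag(1,-1)\sum_{k\in\mathbb{Z}}\lambda_k\,e^{-\varepsilon(1+\lambda_k^2)}\,e^{i\lambda_k(x-y)} .
\]
This series and all its $x$-derivatives converge uniformly for $x,y\in[0,1]$ and bounded $t$.
So the operators are even norm continuous in $t$ as maps $H^0\to H^m$, and $B$ is admissible.

Now let $t_0\in(0,1)$ and choose $\phi\in C^\infty_{\mathrm c}((0,1))$ equal to $1$ near $1-t_0$.
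Suppose that $\psi$ solves \eqref{CP} with $f=0$ and $\psi_0=(\phi,0)$.
Its first component satisfies $(\partial_t+\partial_x)\psi_1=0$, so $\psi_1(t,1)=\phi(1-t)$ for $0\le t\le1$.
The boundary condition gives
\[
\psi_1(t,0)=e^{i\theta(t)}\qquad\text{for $t$ near $t_0$}.
\]
As $\psi$ is smooth, $\theta$ must be smooth near $t_0$.
\end{proof}

\begin{bem}
\begin{enumerate}[label=(\alph*), wide, labelindent=0pt]
\item
The functions $\theta(t)=\abs{t-\frac12}^{2k+1}$ show that no finite order of differentiability can replace smoothness in Theorem~\ref{main}.
Indeed, within this family of examples, the Cauchy problem is solvable for all data on all slices $\Sigma_{t}$ if and only if $B$ is smooth.
We do not claim such an equivalence in general.
\item
The argument of \cite{BG} breaks down in the first step of Subsection~4.2.
There the solution of the mollified equation is said to lie, at time $t$, in the domains of all powers of $\tD_{t,\tB_t}$.
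The theorem on ordinary differential equations quoted for this concerns a fixed space, whereas these domains move with $t$.
\end{enumerate}
\end{bem}

\section{Smooth boundary conditions}
\label{sec:examples}

If $\tB_t$ is the range of projections that form a smooth family on $H^k_\partial$ for every $k\in\N_0$, then $B$ is smooth, by interpolation.
Thus Theorem~\ref{main} applies to the Grassmannian conditions of \cite[Theorem~6.1]{BG} once norm continuity is replaced by smoothness there.
The transmission and APS conditions need no such change, as we now show.

\subsection{A criterion in terms of resolvents}
The following characterization exhibits our hypothesis as a differentiable counterpart of condition~\ref{adm3} in Definition~\ref{def:admissible}.

\begin{prop}\label{prop:criterion}
A regular family $\tB$ is smooth if and only if $S_{1,t}$ and $S_{-1,t}$ are smooth families $H^m\to H^{m+1}$ for all $m\in\N_0$.
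\end{prop}

\begin{proof}
One direction is Lemma~\ref{lem:resolvent}.
For the other, let $\varphi\in H^{1/2}_\partial$, choose $v\in H^1$ with $Rv=\varphi$, and put
\[
Q^\pm_t\varphi:=R\big(v-S_{\pm1,t}(1\pm i\tD_t)v\big).
\]
The right hand side vanishes for $v\in V_t$.
So it does not depend on the choice of $v$, and $Q^\pm_t$ vanishes on $\tB_t$.
Moreover, $\varphi-Q^\pm_t\varphi\in\tB_t$.
Thus $Q^\pm_t$ is a projection with kernel $\tB_t$.
Choosing $v$ by a bounded right inverse of $R$, we see that the family is smooth on every $H^{m+1/2}_\partial$.

Green's formula reads $(\tD_tv,w)-(v,\tD_tw)=(\sigma_tRv,Rw)$ with a smooth family of bundle automorphisms $\sigma_t$ over $\partial\Sigma$.
The left hand side vanishes if $v,w\in V_t$, and also if $(1+i\tD_t)v=0=(1-i\tD_t)w$.
The range of $Q^\pm_t$ consists of traces of such solutions.
Hence, for $\varphi,\xi\in H^{1/2}_\partial$,
\[
(\sigma_tQ_t^+\varphi,\xi)=(\sigma_tQ_t^+\varphi,(1-Q_t^-)\xi)=(\sigma_t\varphi,(1-Q_t^-)\xi).
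\]
By duality, $Q_t^+=\sigma_t^{-1}(1-Q_t^-)^*\sigma_t$ extends to a smooth family on $H^{-1/2}_\partial$.
By interpolation, it is smooth on $H^s_\partial$ for all $s\ge-\frac12$.
\end{proof}

\begin{koro}
Assume the standard setup.
If $B$ is admissible and $\tB_t$ does not depend on $t$, then the Cauchy problem~\eqref{CP} is well posed.
This covers the transmission conditions of \cite[Example~3.14]{BG}.
\end{koro}

\begin{proof}
By \ref{R2} and the closed graph theorem, $S_{\pm1,0}\colon H^m\to H^{m+1}$ is bounded.
Proposition~\ref{prop:criterion}, applied to the constant families $\tD_0$ and $\tB_0$, yields a projection for $\tB_0$ as in Definition~\ref{def:smooth}.
It serves for all $t$, so Theorem~\ref{main} applies.
\end{proof}

\subsection{Atiyah-Patodi-Singer conditions}
We write $\chi^\pm(A)=\frac12(1\pm\sign A)$ for the spectral projections of an invertible selfadjoint operator $A$.
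The next lemma is of a well-known type, compare \cite{Lesch} for continuity on $L^2$.

\begin{lem}\label{lem:APS}
Let $A_t$ be formally selfadjoint elliptic first-order differential operators on $E|_{\partial\Sigma}$ with trivial kernel and with coefficients depending smoothly on $t$.
Then $\chi^\pm(A_t)$ is a smooth family on every $H^s_\partial$.
\end{lem}

\begin{proof}
Let $t$ range over a compact interval.
The norms $\norm{v}_{(r)}:=\norm{\abs{A_t}^rv}_{L^2}$ are equivalent to the $H^r_\partial$-norm, uniformly in $t$.
For $r\in\N_0$ this holds because $A_t^r\colon H^r_\partial\to H^0_\partial$ is a continuous family of isomorphisms, and for real $r$ it follows by interpolation and duality.
Put $G_\lambda:=(A_t-i\lambda)^{-1}$ for $\lambda\in\R$.
The spectral theorem gives
\[
\norm{G_\lambda v}_{(r+1)}\le\norm{v}_{(r)},\qquad
\int_\R\norm{G_\lambda v}^2_{(r+1/2)}\,d\lambda=\pi\norm{v}^2_{(r)},
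\]
and it shows that the smooth families $Z_\Lambda:=\frac1\pi\int_{-\Lambda}^\Lambda G_\lambda\,d\lambda$ converge strongly to $\sign A_t$ as $\Lambda\to\infty$.

For $k\ge1$ we have $\partial_t^kG_\lambda=G_\lambda Y_\lambda G_\lambda$, where $Y_\lambda$ is a linear combination of products $(\partial_t^{j_1}A_t)G_\lambda\cdots G_\lambda(\partial_t^{j_p}A_t)$.
Thus $Y_\lambda\colon H^{s+1/2}_\partial\to H^{s-1/2}_\partial$ is bounded uniformly in $\lambda$ and $t$.
Consequently,
\[
\abs{(\partial_t^kZ_\Lambda v,w)}\le C_k\int_\R\norm{G_\lambda v}_{(s+1/2)}\norm{G_{-\lambda}w}_{(1/2-s)}\,d\lambda\le\pi C_k\norm{v}_{(s)}\norm{w}_{(-s)}
\]
with $C_k$ independent of $\Lambda$.
By the Arzel\`a-Ascoli theorem, the functions $t\mapsto(\sign(A_t)v,w)$ are smooth and obey the same bounds.
Taylor's formula now gives smoothness in the operator norm of $H^s_\partial$.
\end{proof}

We return to the standard setup.
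Let $A_t$ be the natural boundary operator of $D_t$, which is built from the Dirac operator of $\partial\Sigma_t$.
It anticommutes with the principal symbol of $D_t$ in the conormal direction.
If $\ker A_t=\{0\}$, then the APS condition
\[
B_{\mathrm{APS},t}:=\chi^-(A_t)H^{1/2}(\partial\Sigma_t,SM|_{\partial\Sigma_t})
\]
is selfadjoint and $\infty$-regular for $D_t$, see \cite{BB1,BB2}.

\begin{koro}\label{koro:APS}
Assume the standard setup and $\ker A_t=\{0\}$ for all $t$.
Then the Cauchy problem~\eqref{CP} is well posed for $B_t=N^{-1/2}B_{\mathrm{APS},t}$.
If $N|_{\partial M}$ depends only on $t$, this is the APS condition itself.
\end{koro}

\begin{proof}
Put $W_t:=U(t)N^{(n-1)/2}$.
Then $\tB_t=W_tB_{\mathrm{APS},t}$ and $\tD_t=W_tND_tW_t^{-1}$.
The map $W_t$ is unitary from $L^2(\Sigma_t,N^{-1}d\mu_{g_t})$ to $H^0$.
In the former space $ND_t$ is selfadjoint under the APS condition, and it has the same elliptic regularity as $D_t$.
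So $B$ is regular.

The space $\tB_t$ is the kernel of $Q_t:=W_t\chi^+(A_t)W_t^{-1}$.
After conjugation by a positive function, smooth in all variables, the operators $W_tA_tW_t^{-1}$ become formally selfadjoint in the fixed space $H^0_\partial$.
By Lemma~\ref{lem:APS}, $B$ is smooth, and Theorem~\ref{main} applies.
\end{proof}

This establishes Corollary~6.4 of \cite{BG} as stated there.
Its assumption that the unit normal of $\partial M$ be parallel along the $t$-lines is not needed.

\end{document}
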